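\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\Omega}
\newcommand{\wit}{\widetilde}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The retarded two-body problem on a line]
{Global solutions and Newtonian data for the retarded two-body
problem of electrodynamics on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
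Two like point charges moving on a line under their retarded fields obey
a system of state-dependent delay equations. Driver's backwards problem
(1969) asks whether the positions and velocities at one instant determine a
solution on the whole past. Existence is known for all data, and uniqueness
for certain widely separated charges. It is proved that the general answer is
negative: for any masses and velocities, there are exactly three solutions
when the distance is small. The proof rests on a classification of all the
global solutions, valid at every energy: up to translations, there is exactly
one for each admissible pair of incoming velocities. As a consequence, no
Newtonian system on the whole phase space has only such solutions as
trajectories. For identical charges approaching at high speed, the distance at
which uniqueness is lost is determined asymptotically.
\end{abstract}
\maketitle

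\section{Introduction}\label{sec1}
A delay differential equation can be solved forward in time from an
infinite-dimensional set of histories, but few of the solutions so obtained
can be continued to the whole past. The description of these global solutions
is a central problem of the theory. For a dissipative equation, the bounded ones
make up the global attractor. For an equation proposed as a law of physics,
which must hold at all times, they are the only possible evolutions,
and hence they determine the true number of degrees of freedom.
\par
The classical example of a state-dependent delay equation (SDDE) comes from
electrodynamics: see Synge \cite{syng}, Driver \cite{driv1} and the survey of
Hartung {\em et al.}~\cite{hkww}. Let two like point charges move on a line, with
positions $x_1(t)<x_2(t)$, each one subject to the retarded field of the other.
If the speed of light is $1$ and radiation reaction is omitted, then
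\begin{equation}\label{1.eq}
\begin{split}
 \frac{d}{dt}\frac{\dot x_1(t)}{\sqrt{1-\dot x_1(t)^2}}
 &=-\frac{\kappa_1}{\tau_1^2}\,\frac{1-\dot x_2(t-\tau_1)}{1+\dot x_2(t-\tau_1)}\,,
 \qquad \tau_1=x_2(t-\tau_1)-x_1(t)\,,\\
 \frac{d}{dt}\frac{\dot x_2(t)}{\sqrt{1-\dot x_2(t)^2}}
 &=\phantom{-}\frac{\kappa_2}{\tau_2^2}\,\frac{1+\dot x_1(t-\tau_2)}{1-\dot x_1(t-\tau_2)}\,,
 \qquad \tau_2=x_2(t)-x_1(t-\tau_2)\,,
\end{split}
\end{equation}
where $\kappa_i>0$ is the product of the charges divided by the $i$-th mass.
It has often been assumed that the {\em Newtonian data}, that is, the
positions and velocities at $t=0$, determine a unique solution on
$(-\infty,0]$. To decide whether this is so is the {\em backwards two-body
problem\/} of Driver \cite{driv2}.
\par
Driver \cite{driv2} and Hsing \cite{hsin} proved existence and uniqueness under
restrictions which require the charges to be far apart. Existence for arbitrary
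data is due to Travis \cite{trav}, and it is proved on the whole real line
in Theorem 1.2 of Deckert and Hinrichs \cite{dehi}, where uniqueness
is left open. The question of which data characterize the solutions
is stressed by Bauer {\em et al.}~\cite{badd,bddh}.
For the different, half-advanced and half-retarded, equations of Wheeler and
Feynman, Driver \cite{driv3} proved uniqueness for symmetric and widely separated
charges, and Bauer \cite{baue} and Bauer {\em et al.}~\cite{bddh} constructed
solutions with given asymptotes. For those same equations, Klimenko
{\em et al.}~\cite{klnu} observed numerically that one solution splits into three at
high speed. Nonuniqueness on bounded time intervals for a simplified model was shown by
Deckert {\em et al.}~\cite{dedv}.
\par
The purpose of this paper is to answer Driver's question. We prove that,
for any $\kappa_1,\kappa_2$ and any initial velocities, \eqref{1.eq} has
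{\em exactly three\/} global solutions if the initial distance is small.
We also find the data which do characterize the solutions: at every energy,
and with no assumption on the behavior in the remote past,
a solution is determined up to translations by its limit velocities at $-\infty$.
So the system has the four-parameter family of motions of Newtonian mechanics,
but positions and velocities are not coordinates on it.
\par
The notion of copy of the base and our use of connectedness are taken from
the analysis of a neural network with
state-dependent delay made by Elia {\em et al.}~\cite{emno}. In that paper, the
complete orbits are first confined by comparison with ordinary differential
equations. A local contraction property then shows that they form a finite cover of a
base space, and connectedness forces the cover to have a single sheet, which is
called a copy of the base. Here there is no attractor, and the delays are
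unbounded, so that the theorems of \cite{emno} do not apply. But the three
ingredients have loose counterparts. Comparison with the motion of a test charge confines all the
solutions; a contraction in the remote past shows that they form a copy of the
base of incoming data; and connectedness shows that none of the three sheets
found over the Newtonian data extends to a global one.
The energy identity behind our comparison is of the type used in
\cite{driv1,dehi}, and the idea of using incoming data, with their logarithmic
corrections, comes from \cite{baue}.
\par
The rest of the paper consists of three sections.
Section \ref{sec2} fixes the notion of solution and contains the
a priori bounds, from which the continuation of all the solutions follows.
\par
The main results are in Section \ref{sec3}. Taking as independent variable the
fraction of light-cone momentum lost by each charge, we reduce \eqref{1.eq} to an integral
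system which is regular at $t=-\infty$ and depends on a single parameter.
This leads to the classification of the global solutions
(Theorem \ref{3.teorcopy}). At high energy the reduced system is close to an
explicit one, and the backwards problem becomes a perturbation of two algebraic
equations. We count their solutions in Theorem \ref{3.teorthree}. Finally,
Theorem \ref{3.teornewton} shows that the solutions of \eqref{1.eq} cannot be described
on the whole phase space by an instantaneous relativistic mechanics of the
kind proposed by Currie \cite{curr} and Hill \cite{hill}.
\par
Section \ref{sec4} deals with two identical charges which approach each other with
speed $v$. As $v\to1$, the passage from one solution to three takes place at the distance
$\kappa\,((1-v)/(1+v))^{3/2}$, up to a factor which tends to $1$.

\section{Basic definitions and a priori bounds}\label{sec2}
The constants $\kappa_1,\kappa_2>0$ are fixed throughout the paper. A formula
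containing $i$ and $j$ is meant for $i=1,2$ and $j=3-i$, and
$\mu_i:=\kappa_j/\kappa_i$. We write $\alpha\sim\beta$ if $\alpha/\beta\to1$, and
$\alpha\asymp\beta$ if this quotient stays between two positive constants.
\par
In order to treat both charges at once, we set $y_1:=-x_1$, $y_2:=x_2$,
$\dot y_i=\tanh\theta_i$ and $p_i:=e^{-\theta_i}$. Then \eqref{1.eq} reads
\begin{equation}\label{2.eq}
\begin{split}
 a_i(t)&:=\frac{d}{dt}\sinh\theta_i(t)=\kappa_i\,\frac{p_j(s_i(t))^2}{\tau_i(t)^2}\,,\\
 \tau_i(t)&:=t-s_i(t)=y_i(t)+y_j(s_i(t))\,.
\end{split}
\end{equation}
\begin{defi}
A {\em motion\/} is a pair of $C^2$ functions $y_i\colon(-\infty,T_i)\to\R$, with
$T_i\le\infty$ and $|\dot y_i|<1$, such that for each $t<T_i$ there is
$s_i(t)<\min(t,T_j)$ for which \eqref{2.eq} holds. It is a {\em global solution\/}
if $T_1=T_2=\infty$. Its {\em translates\/} are the motions
$(y_1(t+t_0)-x_0,\,y_2(t+t_0)+x_0)$ for $(t_0,x_0)\in\R^2$.
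\end{defi}
We call $\mA$ the set of global solutions, with the topology of $C^1$ convergence
on compact intervals. The set of Newtonian data is
\[
 \mN:=\{(x_1,x_2,v_1,v_2)\in\R^4\,|\;x_1<x_2\,,\;|v_1|<1\,,\;|v_2|<1\}\,,
\]
and $\pi\colon\mA\to\mN$ is the continuous map which sends a solution to its
positions and velocities at $t=0$.
\par
The null coordinates $u_i:=t-y_i$ and $w_i:=t+y_i$ satisfy
\begin{equation}\label{2.null}
 \dot u_i=\frac{p_i}{\cosh\theta_i}\,,\qquad
 \dot w_i=\frac{\dot u_i}{p_i^2}=\frac{2}{1+p_i^2}\,,\qquad
 \dot p_i=-a_i\,\dot u_i\,,
\end{equation}
and the second line of \eqref{2.eq} means that
\begin{equation}\label{2.link}
 u_i(t)=w_j(s_i(t))\,,\qquad w_i(t)-u_j(s_i(t))=2\,\tau_i(t)\,.
\end{equation}
Hence $s_i=w_j^{-1}\circ u_i$ is unique, increasing and $C^2$. For $t<\min(T_1,T_2)$, the
distance $r(t):=x_2(t)-x_1(t)$ satisfies
\begin{equation}\label{2.dist}
 r(t)=w_j(t)-u_i(t)=\int_{s_i(t)}^t\dot w_j(s)\,ds\in\big(0,\,2\,\tau_i(t)\big)\,.
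\end{equation}

\subsection{Comparison with a test charge}
Along any motion $\dot p_i<0$. We call $P_i:=\lim_{t\to-\infty}p_i(t)$ the
{\em incoming values\/} of the motion, and define
\[
 \W:=\{(P_1,P_2)\in(0,\infty)^2\,|\;P_1P_2>1\}\,.
\]
The condition $P=(P_1,P_2)\in\W$ is equivalent to
$-1<\dot x_2(-\infty)<\dot x_1(-\infty)<1$.
\begin{prop}\label{2.propcomp}
Let $(y_1,y_2)$ be a motion. Then,
\begin{itemize}
\item[(i)] $P\in\W$, and for every $t<\min(T_1,T_2)$,
\begin{equation}\label{2.cotaP}
 p_i(t)<P_i\le p_i(t)+\frac{1}{p_i(t)\,p_j(t)^2}+\frac{4\kappa_i}{r(t)}\,.
\end{equation}
\end{itemize}
Set $\ep:=1/(P_1P_2)\in(0,1)$ and $\xi_i(t):=1-p_i(t)/P_i$, so that $\xi_i$ is an increasing
diffeomorphism of $(-\infty,T_i)$ onto an interval $(0,\bar\xi_i)$. Define
$f_i$ and $H_i$ on this interval by $f_i(\xi_i(t)):=\xi_j(s_i(t))$ and
$H_i(\xi_i(t)):=2\kappa_i/(P_i\,\tau_i(t))$. Then,
\begin{itemize}
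\item[(ii)] $f_i(0^+)=H_i(0^+)=0$, and
\begin{equation}\label{2.H}
 H_i'(\xi)=1-\frac{\ep^2}{(1-\xi)^2\,(1-f_i(\xi))^2}\,.
\end{equation}
\item[(iii)] Wherever they are defined, $p_i$, $\tau_i$ and $r$ satisfy
\begin{equation}\label{2.cotar}
 p_i>\ep^2P_i\,,\qquad
 \tau_i\ge\frac{2\kappa_i}{P_i(1-\ep)^2}\,,\qquad
 r\ge\frac{2\,\tau_i}{1+P_j^2}\ge\frac{4\kappa_i}{P_i(1+P_j^2)(1-\ep)^2}\,.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(i) \& (ii) By \eqref{2.null} and \eqref{2.link},
$2\dot\tau_i=(p_i^{-2}-p_j(s_i)^2)\,\dot u_i$. Therefore the delayed potential
$Z_i:=2\kappa_i/\tau_i$ satisfies
\begin{equation}\label{2.Z}
 \dot Z_i=-\left(1-\frac{1}{p_i^2\,p_j(s_i)^2}\right)\dot p_i\,.
\end{equation}
Fix $t_0<\min(T_1,T_2)$. For $t\le t_0$ we have $p_j(s_i(t))\ge p_j(t_0)$, so that
$Z_i+p_i+p_j(t_0)^{-2}/p_i$ is nondecreasing on $(-\infty,t_0]$. This function
is greater than $p_i$, and $Z_i(t_0)<4\kappa_i/r(t_0)$ by \eqref{2.dist}. This proves
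\eqref{2.cotaP}. In particular $P_i<\infty$, and \eqref{2.Z} shows that $Z_i$ has a
finite limit at $-\infty$. If this limit were positive, then
$a_i=p_j(s_i)^2Z_i^2/(4\kappa_i)$ would also have a positive limit, which is incompatible
with $P_i<\infty$. So $Z_i(-\infty)=0$. Since $Z_i>0$, the bracket in \eqref{2.Z}
is positive at some time, and hence $P_1P_2>1$. Finally, \eqref{2.H} is
\eqref{2.Z} written in the variable $\xi_i$, and $f_i(0^+)=0$ because $s_i(t)<t$.
\smallskip\par
(iii) We compare \eqref{2.H} with the ordinary equation obtained for $f_i=0$, which
describes a test charge in the field of a uniformly moving source. Since $0<f_i<1$,
\[
 0<H_i(\xi)\le\xi\left(1-\frac{\ep^2}{1-\xi}\right)\le(1-\ep)^2\,.
\]
This gives $1-\xi_i>\ep^2$ and the bound for $\tau_i$. The bound for $r$ follows from
\eqref{2.dist} and $\dot w_j\ge2/(1+P_j^2)$.
\end{proof}
The next result is essentially due to Driver \cite{driv1}. We include the proof,
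since its details will be used later.
\begin{prop}\label{2.propext}
Two motions which agree for all sufficiently negative $t$ agree wherever both
are defined. Every motion is the restriction of a unique global solution.
\end{prop}
\begin{proof}
Once $y_j$ is known near the retarded time, $y_i$ solves the ordinary system
\begin{equation}\label{2.ode}
 \dot y_i=\tanh\theta_i\,,\qquad
 \dot\theta_i=\frac{\kappa_i\,p_j(s)^2}{(t-s)^2\cosh\theta_i}\,,\qquad
 \text{with }\;s=w_j^{-1}(t-y_i)\,,
\end{equation}
whose right-hand side is $C^1$. The delays are positive. So, two motions which agree up to
a time $t_*$ solve the same system \eqref{2.ode} near $t_*$, and they cannot separate
there. This proves the first assertion.
\par
Now we restrict a motion to $(-\infty,t_0]$, with $t_0<\min(T_1,T_2)$. The function $w_j$
maps this half-line onto $(-\infty,w_j(t_0)]$. By \eqref{2.dist}, any continuation of $y_i$
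with speed less than $1$ satisfies $u_i(t)\le w_j(t_0)-r(t_0)/2$ for
$t\in[t_0,t_0+r(t_0)/4]$. Hence \eqref{2.eq} reduces to \eqref{2.ode} on this interval.
The solutions of \eqref{2.ode} extend the motion. By \eqref{2.cotar}, $\theta_i$
remains bounded and $\tau_i$ remains away from $0$, so that they exist on the whole interval.
The lower bound for $r$ in \eqref{2.cotar} allows us to cover $[t_0,\infty)$ by
repeating this step.
\end{proof}
In particular, the solutions of the backwards problem with data $n\in\mN$ are
exactly the restrictions to $(-\infty,0]$ of the elements of $\pi^{-1}(n)$.

\section{The set of global solutions}\label{sec3}
In this section we describe $\mA$, first in terms of the incoming values and then
in terms of the Newtonian data.

\subsection{The reduced system}
Given $\ep$ and a pair of functions $F=(F_1,F_2)$, we define
\begin{equation}\label{3.fhg}
\begin{gathered}
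 f_i(\xi):=\frac{\ep\mu_i\,\xi}{1+\xi F_i(\xi)}\,,\qquad
 h_i(\xi):=1-\ep^2\!\int_0^1\!\frac{d\sigma}{(1-\sigma\xi)^2(1-f_i(\sigma\xi))^2}\,,\\
 g_i:=(1-f_i)\,h_i\,,\qquad R_i:=\frac{g_j\circ f_i}{h_i}\,,\qquad
 c(\ep):=\ep^2\left(1+\frac{4\log\ep}{1-\ep^2}\right),
\end{gathered}
\end{equation}
and we consider the system
\begin{equation}\label{3.red}
 F_i(\xi)=c(\ep)+\int_0^\xi\frac{1-R_i(\eta)^2}{\eta^2}\,d\eta\,.
\end{equation}
The singularity at $\eta=0$ is only apparent. To see this, let $e(\xi)$ be either $|\xi|^2$ or
$\xi^2|\log\xi|$, and assume that $f_i=\ep\mu_i\xi+O(e)$ as $\xi\to0$ for $i=1,2$. Then,
since $\mu_1\mu_2=1$,
\begin{equation}\label{3.exp}
\begin{split}
 h_i&=1-\ep^2-\ep^2(1+\ep\mu_i)\,\xi+O(e)\,,\\
 g_i&=1-\ep^2-\ep\,(\mu_i+\ep)\,\xi+O(e)\,,\qquad R_i=1+O(e)\,.
\end{split}
\end{equation}
If $F$ is bounded, this holds with $e=|\xi|^2$.
\begin{defi}
Let $\ep\in(0,1)$. An {\em $\ep$-profile\/} is a pair of continuous functions
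$F_i\colon[0,\bar\xi_i)\to\R$, with $0<\bar\xi_i\le1$, such that $0<f_i<\bar\xi_j$ and
$h_i>0$ on $(0,\bar\xi_i)$, and \eqref{3.red} holds.
\end{defi}
\begin{prop}\label{3.propred}
Let $P\in\W$ and $\ep=1/(P_1P_2)$.
\begin{itemize}
\item[(i)] Take a motion with incoming values $P$, and the functions $f_i$ of
Proposition~\ref{2.propcomp}. Then $F_i:=\ep\mu_i/f_i-1/\xi$ defines an $\ep$-profile, and
$H_i=\xi h_i$. In addition, as functions of $\xi=\xi_i$, the quantities
$U_i:=u_i/(4\ep^2P_i)$ and $W_i:=P_iw_i/(4\ep^2)$ satisfy
\begin{gather}
 U_i'=\frac{\kappa_i}{\xi^2g_i^2}\,,\qquad W_i'=\frac{\kappa_i}{\xi^2(1-\xi)^2g_i^2}\,,
 \label{3.UW}\\
 U_i-\ep\,W_j\circ f_i=0\,,\qquad
 \ep^2W_i-\ep\,U_j\circ f_i-\frac{\kappa_i}{\xi h_i}=0\,.\label{3.link}
\end{gather}
\item[(ii)] Every $\ep$-profile comes in this way from a motion with incoming values $P$,
which is unique up to translations.
\end{itemize}
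\end{prop}
\begin{proof}
(i) The equality $H_i=\xi h_i$ follows from \eqref{2.H}. Hence
\begin{equation}\label{3.acc}
 a_i=\frac{\xi^2g_i^2}{4\kappa_i\ep^2}\,.
\end{equation}
By \eqref{2.null}, $du_i/d\xi=P_i/a_i$ and $dw_i/du_i=P_i^{-2}(1-\xi)^{-2}$, which gives
\eqref{3.UW}. Relations \eqref{3.link} are \eqref{2.link}. By \eqref{3.UW}, the
derivative of the first expression in \eqref{3.link} vanishes if and only if
\begin{equation}\label{3.der}
 \frac{\ep\mu_if_i'}{f_i^2}=\frac{R_i^2}{\xi^2}\,,\qquad\text{that is,}\qquad
 F_i'=\frac{1-R_i^2}{\xi^2}\,.
\end{equation}
So it remains to prove that $F_i(0^+)=c(\ep)$.
\par
Let $q:=(1-\ep^2)^2$. As $\xi\to0$ we have $g_i\to1-\ep^2$, so that
$qU_i\sim qW_i\sim-\kappa_i/\xi$, and \eqref{3.link} yields $f_i\sim\ep\mu_i\xi$.
In turn, this gives $g_i=1-\ep^2+O(\xi)$. Hence $qU_i$ and $qW_i$ are of the form
$-\kappa_i/\xi+O(|\log\xi|)$, and \eqref{3.link} yields $F_i=O(|\log\xi|)$.
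Therefore \eqref{3.exp} holds with $e=\xi^2|\log\xi|$. Integrating \eqref{3.UW}, we find
constants $A_i$ and $B_i$ such that
\begin{equation}\label{3.asym}
\begin{split}
 qU_i&=-\frac{\kappa_i}{\xi}+\ep\,l_j\log\xi+A_i+o(1)\,,\\
 qW_i&=-\frac{\kappa_i}{\xi}+l_i\log\xi+B_i+o(1)\,,\qquad\text{where}\quad
 l_i:=\frac{2\,(\kappa_i+\ep\kappa_j)}{1-\ep^2}\,.
\end{split}
\end{equation}
Set $k_i:=\ep B_j-A_i+\ep\,l_j\log(\ep\mu_i)$. Note that
$\ep\kappa_j/f_i=\kappa_i/\xi+\kappa_iF_i$ and that, by \eqref{3.exp},
$q\kappa_i/(\xi h_i)=(1-\ep^2)\kappa_i/\xi+\ep^2(\kappa_i+\ep\kappa_j)+o(1)$.
On substituting in \eqref{3.link}, the terms in $1/\xi$ and $\log\xi$ cancel, and we get
\begin{equation}\label{3.const}
\begin{split}
 q\,(U_i-\ep\,W_j\circ f_i)&=\kappa_iF_i-k_i+o(1)\,,\\
 q\Big(\ep^2W_i-\ep\,U_j\circ f_i-\frac{\kappa_i}{\xi h_i}\Big)
 &=\kappa_iF_i+\ep k_j-c(\ep)\,(\kappa_i+\ep\kappa_j)+o(1)\,.
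\end{split}
\end{equation}
The left-hand sides vanish. Hence $\kappa_iF_i(0^+)=k_i$ and
$k_i+\ep k_j=c(\ep)(\kappa_i+\ep\kappa_j)$ for $i=1,2$. Since $\ep<1$, it follows that
$k_i=c(\ep)\kappa_i$, as required.
\smallskip\par
(ii) Given a profile, take primitives $U_i$ and $W_i$ as in \eqref{3.UW}. They satisfy
\eqref{3.asym} and \eqref{3.const}. The first expression in \eqref{3.link} is constant by
\eqref{3.der}. So is the second one, because with $H_i=\xi h_i$ we have
\[
 \ep^2W_i'=\frac{\kappa_i\,(1-H_i')}{H_i^2}\qquad\text{and}\qquad
 \ep\,(U_j\circ f_i)'=\frac{\kappa_i}{H_i^2}\,.
\]
By \eqref{3.const}, relations \eqref{3.link} hold if and only if $k_i=c(\ep)\kappa_i$.
This determines $A_1$ and $A_2$ and leaves $B_1$ and $B_2$ free.
\par
With such a choice, define $u_i:=4\ep^2P_iU_i$, $w_i:=4\ep^2W_i/P_i$, $t:=(u_i+w_i)/2$ and
$y_i:=(w_i-u_i)/2$. Both $u_i$ and $w_i$ have positive derivative and tend to $-\infty$
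as $\xi\to0$, and $du_i/dw_i=P_i^2(1-\xi)^2$. So $y_i$ is a $C^2$ function of $t$ on a left
half-line, with $|\dot y_i|<1$ and $p_i=P_i(1-\xi)$. By \eqref{3.link}, the retarded point of
the point with parameter $\xi$ is that with parameter $f_i(\xi)$, and the delay is
$\tau_i=2\kappa_i/(P_i\,\xi h_i)>0$. Finally, $du_i/d\xi=P_i/a_i$ gives \eqref{3.acc},
which is the first equation in \eqref{2.eq}. A change in $B_j$ adds the same constant
to $u_i$ and $w_j$, and these changes are precisely the translations.
\end{proof}
We now solve \eqref{3.red} for complex values of $\xi$ and $\ep$. The logarithm is always
the principal one, and a function is called {\em real\/} if it is real at the real points
of its domain.
\begin{prop}\label{3.prophol}
System \eqref{3.red} has a real holomorphic solution $F_i\colon\mD_i\to\C$ in each of the
following cases.
\begin{itemize}
\item[(i)] $\mD_i=\{(\xi,\ep)\,|\;|\xi|<\delta\kappa_i,\;\ep\in E\}$, where $E$ is any open
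disc with real center whose closure lies in $\{\re\ep>0,\;|\ep|<1\}$, and $\delta=\delta(E)>0$
is small.
\item[(ii)] $\mD_i=\{(\xi,\ep)\,|\;|\xi|<1-b|\ep|,\;\re\ep>0,\;|\ep|<\ep_0\}$, where $b>0$ is
arbitrary and $\ep_0=\ep_0(b)\in(0,1/2)$ is small. In this case there is $C=C(b)$ such that
\begin{equation}\label{3.cothol}
 |F_i|\le1/2\qquad\text{and}\qquad|f_i|+|h_i-1|+|g_i-1|\le C|\ep|\le1/2\qquad\text{on $\mD_i$}\,.
\end{equation}
\end{itemize}
In both cases, for real $\ep$, the restriction of $F(\cdot,\ep)$ to $\xi\ge0$ is an $\ep$-profile.
\end{prop}
\begin{proof}
Let $\mK$ be the set of pairs of real holomorphic functions on $\mD_1$ and $\mD_2$ bounded by
$M$, where $M:=1+\sup_E|c|$ in case (i) and $M:=1/2$ in case (ii). It is convex and, by
Montel's theorem, compact for the locally uniform convergence. Let $\mT F$ be the right-hand
side of \eqref{3.red}.
\par
In case (i), $|f_i|\le|\ep|\,\delta\kappa_j/(1-M\delta\kappa_i)<\delta\kappa_j$ if $\delta$ is
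small, so that $g_j\circ f_i$ is defined. The expansions \eqref{3.exp} hold with $e=|\xi|^2$ and
with constants which do not depend on $F\in\mK$, on $\ep\in E$ or on the small $\delta$. Hence
$h_i$ is close to $1-\ep^2$, and $|(\mT F)_i-c(\ep)|\le C\delta\le1$.
\par
In case (ii), $|f_i|\le2\mu_i|\ep|$, so that $g_j\circ f_i$ is defined if $\ep_0$ is small. Also,
$|h_i-1|\le C|\ep|^2/(1-|\xi|)\le C|\ep|/b$. This gives \eqref{3.cothol} and
$|1-R_i^2|\le C|\ep|$. By \eqref{3.exp}, $1-R_i^2$ has a double zero at $\xi=0$. The Schwarz
lemma then yields $|1-R_i^2|\le C|\ep||\xi|^2$, so that $|(\mT F)_i|\le C|\ep|\le1/2$.
\par
In both cases $\mT$ maps $\mK$ continuously into itself, and the Schauder--Tychonoff theorem
provides a fixed point. The last assertion follows from the same bounds.
\end{proof}

\subsection{The global solutions form a copy of the base}
Our base is $\W\times\R^2$, with the flow $(P,t_0,x_0)\mapsto(P,t_0+t,x_0)$.
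The next result shows that $\mA$, with the time shift, is a copy of it.
\begin{teor}\label{3.teorcopy}
Let $\kappa_1,\kappa_2>0$. Then,
\begin{itemize}
\item[(i)] for each $P\in\W$ there exists a global solution $y^P$ with incoming values $P$,
and every motion is the restriction of a translate of exactly one $y^P$.
\item[(ii)] The solutions $y^P$ can be chosen in such a way that
\[
 \Phi\colon\W\times\R^2\to\mA\,,\quad
 (P,t_0,x_0)\mapsto\big(y_1^P(\cdot+t_0)-x_0,\;y_2^P(\cdot+t_0)+x_0\big)
\]
is a homeomorphism. In particular, $\mA$ is a connected manifold of dimension four.
\end{itemize}
\end{teor}
\begin{proof}
(i) Let $\ep=1/(P_1P_2)$, and let $F$ be the $\ep$-profile given by
Proposition~\ref{3.prophol}(i). Propositions \ref{3.propred}(ii) and \ref{2.propext} provide a
global solution $y^P$, which we normalize by $B_1=B_2=0$ in \eqref{3.asym}. By these same
results and Proposition \ref{2.propcomp}(i), it is enough to check that any other
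$\ep$-profile $\wit F$ agrees with $F$ near $0$.
\par
For small $\delta$, both $f_i$ and $\wit f_i$ map $I_i:=[0,\delta\kappa_i]$ into $I_j$.
Let $m:=\max_i\max_{I_i}|F_i-\wit F_i|$, and let $C$ denote constants independent of
$\delta$. It follows from \eqref{3.fhg} that
\[
 |f_i-\wit f_i|+|h_i-\wit h_i|+|g_i-\wit g_i|\le C\,m\,\xi^2\qquad\text{on $I_i$}\,.
\]
Since $g_j$ is Lipschitz near $0$ and $\wit f_i\le C\xi$,
\[
 |g_j\circ f_i-\wit g_j\circ\wit f_i|\le|g_j\circ f_i-g_j\circ\wit f_i|
 +|(g_j-\wit g_j)\circ\wit f_i|\le C\,m\,\xi^2.
\]
Hence $|R_i^2-\wit R_i^2|\le C\,m\,\xi^2$, and \eqref{3.red} gives $m\le C\delta m$.
So $m=0$ if $\delta$ is small.
\smallskip\par
(ii) The map $\Phi$ is onto by (i), and it is injective because $p_1$ is strictly decreasing.
By Proposition \ref{3.prophol}(i) and \eqref{3.UW}, the constants and the remainders in
\eqref{3.asym} are holomorphic in $(\xi,\ep)$ for small $\xi$. So each point of $\W$ has a compact
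neighborhood on which $y^P$ depends continuously on $P$ in $C^2_{\rm loc}(-\infty,t_1]$, for
some $t_1$. On that neighborhood, \eqref{2.cotar} allows us to take steps of a fixed length in the
proof of Proposition \ref{2.propext}. The continuous dependence theorem, applied to
\eqref{2.ode} at each step, shows that $\Phi$ is continuous.
\par
To prove that $\Phi^{-1}$ is continuous, it suffices to show that any sequence
$(P^n,t_0^n,x_0^n)$ whose image under $\pi\circ\Phi$ converges in $\mN$ has a subsequence
which converges in $\W\times\R^2$.
By \eqref{2.cotaP}, the $P_i^n$ lie in a compact subset of $(0,\infty)$; and
by \eqref{2.cotar}, the corresponding values of $\ep$ stay away from $1$. So we can
assume that $P^n\to P\in\W$. The distance $r^P$ of $y^P$ is a convex function of $t$,
and $\dot r^P(-\infty)<0$. Also, $\dot r^P$ is positive somewhere. Otherwise \eqref{2.cotar}
would show that the delays are bounded on $[0,\infty)$ and hence that $a_i$ is bounded below by
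a positive constant there, which contradicts the boundedness of $\theta_i$. By continuity
and convexity, $r^{P^n}(t)\to\infty$ as $|t|\to\infty$ uniformly for large $n$.
Therefore $(t_0^n)$ is bounded, and then so is $(x_0^n)$.
\end{proof}

\subsection{The solutions with given Newtonian data}
From now on, $p_i$ and $r$ denote the values at $t=0$ which correspond to a point
$(x_1,x_2,v_1,v_2)\in\mN$:
\[
 p_1=\sqrt{\frac{1+v_1}{1-v_1}}\,,\qquad p_2=\sqrt{\frac{1-v_2}{1+v_2}}\,,\qquad r=x_2-x_1\,.
\]
We fix $b>0$, consider only data with $p_1p_2\ge8b$, and take $\ep_0$ and $F$ from
Proposition~\ref{3.prophol}(ii). By Theorem \ref{3.teorcopy}, the only unknowns of the backwards
problem are the positive numbers $Q_i:=P_i-p_i$. To each $Q=(Q_1,Q_2)$ we associate
\begin{equation}\label{3.Q}
 P_i:=p_i+Q_i\,,\qquad\ep:=\frac{1}{P_1P_2}\,,\qquad\xi_i:=\frac{Q_i}{P_i}\,,
 \qquad\text{so that}\quad\frac{\ep}{1-\xi_j}=\frac{1-\xi_i}{p_1p_2}\,.
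\end{equation}
If $Q\in(0,\infty)^2$, then $1-\xi_i>p_1p_2\,\ep>b\,\ep$. So, whenever $\ep<\ep_0$, we can define
\[
 \Gamma_i:=\frac{1}{h_i(\xi_i)}+\ep\mu_i\,\xi_i\int_{f_i(\xi_i)}^{\xi_j}\frac{K_j(\eta)}{\eta}\,d\eta\,,
 \qquad\text{with}\quad K_j(\eta):=\frac{2-\eta}{(1-\eta)^2\,g_j(\eta)^2}\,.
\]
\begin{prop}\label{3.propeq}
Fix Newtonian data with $p_1p_2\ge8b$. Then,
\begin{itemize}
\item[(i)] the global solutions with these data and with $\ep<\ep_0$ correspond bijectively to
the points $Q\in(0,\infty)^2$ with $\ep<\ep_0$ which solve
\begin{equation}\label{3.alg}
 Q_i\,(1+P_j^2)=\frac{4\kappa_i}{r}\;\Gamma_i\,,\qquad i=1,2\,.
\end{equation}
\item[(ii)] There is $C=C(b)$ such that, at each of these points,
\begin{equation}\label{3.cotG}
 1-C\ep\le\Gamma_i\le1+C\ep\,|\log\ep|+C\,\frac{\xi_i(1-\xi_i)}{p_1p_2}\,.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(i) By Proposition \ref{3.propred}(ii) and Theorem \ref{3.teorcopy}(i), the profile of $y^P$
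extends $F(\cdot,\ep)$. Hence the $i$-th world line of $y^P$ has exactly one point with the
prescribed velocity, namely that with parameter $\xi_i$. A translate of $y^P$, necessarily unique,
has the given data if and only if these two points are simultaneous and at distance $r$. This means
that $w_j(\xi_j)-u_i(\xi_i)=r$ for $i=1,2$; that is,
\[
 E_i:=\ep\,W_j(\xi_j)-U_i(\xi_i)=\frac{r\,P_j}{4\ep}\,,\qquad i=1,2\,.
\]
Since $\ep<1$, these two equalities are equivalent to
$E_i+\ep E_j=r\,P_i(1+P_j^2)/4$ for $i=1,2$. By \eqref{3.link},
\[
 E_i+\ep E_j=\frac{\kappa_i}{\xi_i\,h_i(\xi_i)}
 +\ep\,\Big[W_j-U_j\Big]_{f_i(\xi_i)}^{\xi_j}\,,
\]
and $(W_j-U_j)'(\eta)=\kappa_jK_j(\eta)/\eta$ by \eqref{3.UW}. Multiplying by $4\xi_i/r$ we get \eqref{3.alg}.
\smallskip\par
(ii) The retarded time $s_i(0)$ is negative, so that $f_i(\xi_i)<\xi_j$. By \eqref{3.cothol},
$f_i(\xi_i)\ge\ep\mu_i\xi_i/2$. Hence the integral in $\Gamma_i$ lies between $0$ and
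$C\,(|\log\ep|+|\log\xi_i|+(1-\xi_j)^{-1})$. The assertion follows from $\xi_i|\log\xi_i|\le1$,
\eqref{3.cothol} and \eqref{3.Q}.
\end{proof}
The following result is the tool to count the solutions of \eqref{3.alg}. It deals with a sequence
of Newtonian data, whose index is omitted. We will use the quantities
\begin{align*}
 \omega(Q)&:=\ep\left(1+|\log\ep|+\Big|\log\frac{\xi_1}{\xi_2}\Big|\right)
 +\frac{\xi_1(1-\xi_1)+\xi_2(1-\xi_2)}{p_1p_2}\,,\\
 \nu_i(Q)&:=\frac{2P_iQ_i}{1+P_i^2}\in(0,2)\,.
\end{align*}
\begin{prop}\label{3.propcount}
Take a sequence of Newtonian data with $p_1p_2\ge8b$, and a sequence of points
$Q^*\in(0,\infty)^2$ such that
\begin{equation}\label{3.hip}
 Q_i^*\,(1+(P_j^*)^2)\sim\frac{4\kappa_i}{r}\,,\qquad\omega(Q^*)\to0\,,\qquad
 \liminf|1-\nu_1(Q^*)\,\nu_2(Q^*)|>0\,.
\end{equation}
Then there is $\rho>0$ such that, from some index on, \eqref{3.alg} has exactly one solution with
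$|\log(Q_i/Q_i^*)|\le\rho$ for $i=1,2$. This solution is nondegenerate, and $Q_i\sim Q_i^*$.
\end{prop}
\begin{proof}
Set $Q_i:=Q_i^*e^{z_i}$ for $z$ in the polydisc $\Delta:=\{z\in\C^2\,|\;|z_1|,|z_2|<1/4\}$, and define
$P_i$, $\ep$ and $\xi_i$ by \eqref{3.Q}. The arguments of $Q_i$, $P_i$ and $\xi_i$ lie in $(-1/4,1/4)$,
and those of $\ep$ and $1+P_i^2$ lie in $(-1/2,1/2)$. The modulus of each one of these numbers is
comparable with its value at $z=0$, with absolute constants. Moreover,
\[
 1-|\xi_i|\ge\frac{1-|\xi_i|^2}{2}=\frac{p_i\,(p_i+2\re Q_i)}{2\,|P_i|^2}
 \ge\frac{p_i}{4\,|P_i|}\ge\frac{p_1p_2}{4}\,|\ep|>b\,|\ep|\,.
\]
So, from some index on, $(\xi_i,\ep)\in\mD_i$ for all $z\in\Delta$.
\par
Let $L_j(\xi):=\int_0^\xi(K_j(\eta)-K_j(0))\,\eta^{-1}d\eta$. By \eqref{3.cothol},
$|K_j(\eta)|\le C(1-|\eta|)^{-2}$, and hence $|L_j(\xi)|\le C(1-|\xi|)^{-1}$.
For real $z$, the integral in $\Gamma_i$ is equal to
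\[
 K_j(0)\Big(\log\frac{\xi_j}{\xi_i}-\log(\ep\mu_i)+\log\big(1+\xi_iF_i(\xi_i)\big)\Big)
 +L_j(\xi_j)-L_j(f_i(\xi_i))\,.
\]
This formula extends $\Gamma_i$ holomorphically to $\Delta$. Since
\[
 \frac{|\ep\,\xi_i|}{1-|\xi_j|}\le\frac{4\,|\xi_i|}{p_j\,|P_i|}
 \le C\,\frac{\xi_i^*(1-\xi_i^*)}{p_1p_2}\,,
\]
we obtain $\sup_\Delta|\Gamma_i-1|\le C\,\omega(Q^*)\to0$.
\par
Equations \eqref{3.alg} read $\Psi(z)=0$, where
\[
 \Psi_i(z):=\log\frac{r\,Q_i\,(1+P_j^2)}{4\kappa_i}-\log\Gamma_i\,.
\]
From some index on, these real holomorphic maps are uniformly bounded on $\Delta$, and $\Psi(0)\to0$.
By Cauchy's estimates, their second derivatives are uniformly bounded on $\Delta/2$, and
\[
 D\Psi(0)=\begin{bmatrix}1&\nu_2(Q^*)\\ \nu_1(Q^*)&1\end{bmatrix}+o(1)\,.
\]
By \eqref{3.hip}, the inverses of these matrices are uniformly bounded. So there is $\rho>0$ such that,
from some index on, $z\mapsto z-D\Psi(0)^{-1}\Psi(z)$ maps $[-\rho,\rho]^2$ into itself and its
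derivative has norm at most $1/2$ there. Its unique fixed point is $O(|\Psi(0)|)$, and $D\Psi$ is
invertible at it.
\end{proof}
We can now answer Driver's question.
\begin{teor}\label{3.teorthree}
Let $\kappa_1,\kappa_2>0$, and let $V\subset(-1,1)^2$ be compact. There exists $r_0>0$ such that,
for all Newtonian data with $(v_1,v_2)\in V$ and $0<r<r_0$,
\begin{itemize}
\item[(i)] system \eqref{1.eq} has exactly three global solutions with these data. Equivalently, the
backwards problem has exactly three solutions.
\item[(ii)] They can be labelled as being of types $0$, $1$ and $2$ in such a way that their incoming
values are continuous functions of the data and, as $r\to0$, uniformly on $V$,
\begin{align*}
 &\text{type $0$:}&& Q_1\sim\Big(\frac{4\kappa_2^2}{\kappa_1r}\Big)^{1/3},
 && Q_2\sim\Big(\frac{4\kappa_1^2}{\kappa_2r}\Big)^{1/3};\\
 &\text{type $j=1,2$:}&& Q_j\sim\frac{4\kappa_j}{(1+p_i^2)\,r}\,,
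 && Q_i\sim\frac{\kappa_i\,(1+p_i^2)^2\,r}{4\kappa_j^2}\,.
\end{align*}
\end{itemize}
\end{teor}
\begin{proof}
We choose $b$ with $p_1p_2\ge8b$ on $V$, and take any sequence of data with $(v_1,v_2)\in V$ and $r\to0$.
Let $Q^*$ be given by the right-hand sides in (ii), for one of the three types. The first condition in
\eqref{3.hip} is immediate. The second one holds because, at $Q^*$, we have $\ep=O(r^{2/3})$,
$|\log\ep|+|\log(\xi_1/\xi_2)|=O(|\log r|)$, and each $\xi_i$ tends to $0$ or to $1$. And $\nu_1\nu_2$ tends to
$4$ for type $0$ and to $0$ for the other types. Propositions \ref{3.propcount} and \ref{3.propeq}(i)
hence provide, from some index on, three different global solutions with the stated behavior.
\par
Now take any sequence of global solutions with these data, or with a subsequence of them. By
\eqref{2.cotar}, $\max(P_1,P_2)\to\infty$. Since $P_i>p_i$, it follows that $\ep\to0$, and
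Proposition \ref{3.propeq} applies. By \eqref{3.cotG}, $\Gamma_i\asymp1$. Dividing the two
equations \eqref{3.alg}, we get
\[
 \frac{Q_1}{1+P_1^2}\asymp\frac{Q_2}{1+P_2^2}\,.
\]
Along a subsequence, one of the $Q_i$ tends to $\infty$, so that both sides tend to $0$. Along a further
subsequence, the other one tends to $0$ or to $\infty$. Hence $\xi_i(1-\xi_i)\to0$ for $i=1,2$, and
\eqref{3.cotG} gives $\Gamma_i\to1$. Therefore $Q_i(1+P_j^2)\sim4\kappa_i/r$. If both $Q_i$ tend to
$\infty$, these relations give the behavior of type $0$; and if $Q_i\to0$, they give that of type $j$.
By the uniqueness in Proposition \ref{3.propcount}, the solutions of the subsequence are eventually
among the three already found.
\par
Since the sequence of data was arbitrary, this proves (i) and the uniform asymptotic formulas. It also
proves that the three solutions of \eqref{3.alg} are nondegenerate for small $r$. The three types are then
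separated by the sizes of $Q_1$ and $Q_2$, and their continuity follows from the implicit function theorem.
\end{proof}
\begin{notas}
1.~Suppose that both charges are at rest at $t=0$. In the solution of type $2$, the first charge has
been almost at rest during its whole past, while the second one has arrived with Lorentz factor close to
$\kappa_2/r$ and has just been stopped. By \eqref{3.acc}, $a_2(0)\sim\kappa_2/r^2$, as in Coulomb's law,
but $a_1(0)\sim\kappa_1/\kappa_2^2$. The reason is that the first charge still sees the second one at
high speed, and the field ahead of a fast charge is weak. In type $1$ the roles are exchanged, and in type $0$
both accelerations are of order $r^{-4/3}$.
\smallskip\par
2.~This mutual inhibition is visible in \eqref{3.alg}. For $\Gamma_i=1$, the equations read
$P_i=p_i+(4\kappa_i/r)/(1+P_j^2)$. Up to the constant terms $p_i$, they are the equations of the
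equilibria of the bistable switch of Gardner {\em et al.}~\cite{gacc}.
\smallskip\par
3.~The solutions of \eqref{1.eq} are the collinear solutions of Synge's equations in $\R^3$
(see \cite{dehi}). So Newtonian data do not determine the solutions of those equations either.
\end{notas}

\subsection{Nonexistence of an equivalent Newtonian mechanics}
One could try to restore determinism by declaring physical just one solution for each point of $\mN$.
The next result shows that such a choice can be neither continuous nor relativistically invariant.
\begin{teor}\label{3.teornewton}
Let $\kappa_1,\kappa_2>0$. Then,
\begin{itemize}
\item[(i)] there is no continuous map $S\colon\mN\to\mA$ with $\pi\circ S=\text{\rm Id}$.
\item[(ii)] There is no locally Lipschitz map $G\colon\mN\to\R^2$ such that each maximal solution of
$\ddot x=G(x,\dot x)$ is the restriction of a global solution of \eqref{1.eq}.
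\item[(iii)] There is no set $\mB\subseteq\mA$, invariant under translations and Lorentz boosts, such that
$\pi\colon\mB\to\mN$ is bijective.
\end{itemize}
\end{teor}
\begin{proof}
(i) By Theorem \ref{3.teorcopy}, such an $S$ would be a continuous injection between manifolds of dimension
four. So $S(\mN)$ would be open, by the invariance of domain. It would also be closed, since it agrees with
$\{y\in\mA\,|\;S(\pi(y))=y\}$. As $\mA$ is connected, $S(\mN)=\mA$ and $\pi$ is injective. This contradicts
Theorem \ref{3.teorthree}.
\smallskip\par
(ii) The solutions of the ordinary system would stay in compact subsets of $\mN$ during bounded time
intervals, so that they would be defined on $\R$. Their continuous dependence on the initial data would
provide a map $S$ as in (i).
\smallskip\par
(iii) A boost multiplies $u_1$ and $w_2$ by a factor $\beta>0$, and $u_2$ and $w_1$ by $1/\beta$. By
Proposition \ref{3.propred}, it preserves the profile and changes $(P_1,P_2)$ to $(\beta P_1,P_2/\beta)$.
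Hence, by Theorem \ref{3.teorcopy}, $\mB$ is a union of level sets of $\ep$. If $\pi(\mB)=\mN$,
Theorem~\ref{3.teorthree} shows that arbitrarily small levels occur. So it is enough to check that
$\pi$ is not injective on the level set $\{\ep=\bar\ep\}$ if $\bar\ep$ is small.
\par
Let $\kappa_0:=\min(\kappa_1,\kappa_2)$, and take $\Theta>0$ with
$\kappa_0\cosh\Theta>2\max(\kappa_1,\kappa_2)$. Consider the data with $x_1=0$, $r=\kappa_0\bar\ep$ and
$p_i=e^{-\theta_i}$, for $(\theta_1,\theta_2)\in[0,\Theta]^2$. Let $\ep^{(j)}$ be the value of $\ep$ for the
solution of type $j=1,2$. By Theorem \ref{3.teorthree}(ii), it is continuous on the square, and
$\ep^{(j)}/\bar\ep\to\kappa_0\cosh\theta_i/(2\kappa_j)$ uniformly as $\bar\ep\to0$. This limit is less than
$1$ for $\theta_i=0$ and greater than $1$ for $\theta_i=\Theta$. For small $\bar\ep$, the
Poincar\'e--Miranda theorem gives a point of the square at which $\ep^{(1)}=\ep^{(2)}=\bar\ep$.
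The corresponding two solutions have the same Newtonian data.
\end{proof}

\section{The case of two identical charges}\label{sec4}
Theorem \ref{3.teorthree} does not say at which distance uniqueness is lost. In this section we locate that
distance for two identical charges which approach each other at high speed. So, we take
\begin{equation}\label{4.data}
 \kappa_1=\kappa_2=\kappa\,,\qquad v_1=-v_2=v\in(0,1)\,,
\end{equation}
and we define
\[
 r_*(v):=\kappa\left(\frac{1-v}{1+v}\right)^{3/2}.
\]
\begin{teor}\label{4.teor}
For each $\sigma\in(0,1)$ there exists $v_\sigma<1$ such that, if \eqref{4.data} holds with
$v>v_\sigma$, then the backwards problem has
\begin{itemize}
\item[(i)] exactly one solution if $r\ge(1+\sigma)\,r_*(v)$;
\item[(ii)] exactly three solutions if $r\le(1-\sigma)\,r_*(v)$.
\end{itemize}
\end{teor}
\begin{proof}
Here $p_1=p_2=:p$ and $r_*(v)=\kappa/p^3$. We take $b=1/8$ and set $\lambda:=4\,r_*(v)/r$. It is enough
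to prove that, along any sequence of data with $p\to\infty$ and
$\lambda\to\lambda_\infty\in[0,\infty]\setminus\{4\}$, the number of solutions is eventually $1$ if
$\lambda_\infty<4$ and $3$ if $\lambda_\infty>4$.
\par
Every solution has $\ep<p^{-2}$. Hence Proposition \ref{3.propeq} applies, and $\Gamma_i\to1$. In terms of
$X_i:=Q_i/p$, any sequence of solutions satisfies
\begin{equation}\label{4.asym}
 X_1(1+X_2)^2\sim\lambda\,,\qquad X_2(1+X_1)^2\sim\lambda\,.
\end{equation}
Consider first the exact system $X_i(1+X_j)^2=\lambda$. It implies that $X_1/(1+X_1)^2=X_2/(1+X_2)^2$,
so that $X_1=X_2$ or $X_1X_2=1$. Its positive solutions are hence
\begin{equation}\label{4.model}
\begin{aligned}
 &(X,X)\,,&&\text{with }\;X(1+X)^2=\lambda\,;\\
 &(Y,1/Y)\;\text{ and }\;(1/Y,Y)\,,&&\text{with }\;Y>1\;\text{ and }\;(1+Y)^2/Y=\lambda\,,
\end{aligned}
\end{equation}
and the last two exist if and only if $\lambda>4$.
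\par
Let $Q^*$ be $p$ times one of these points. The first condition in \eqref{3.hip} is clear. At the first
point $\xi_1=\xi_2$; and at the other two, $\ep=1/(p^2\lambda)$ and
$|\log(\xi_1/\xi_2)|=\log Y\le\lambda$. So $\omega(Q^*)\to0$ in all cases. Finally,
$\nu_1\nu_2\sim4X^2/(1+X)^2$ at the first point, and $\nu_1\nu_2\sim4/\lambda$ at the other two.
These quantities stay away from $1$ because $\lambda_\infty\ne4$. By Proposition \ref{3.propcount}, each
point in \eqref{4.model} gives exactly one nearby solution, and these solutions are eventually different.
\par
To exclude other solutions, it is enough to check that any sequence satisfying \eqref{4.asym} has a
subsequence which is equivalent, componentwise, to one of the sequences \eqref{4.model}.
If $0<\lambda_\infty<\infty$, then $(X_1,X_2)$ stays in a compact subset of $(0,\infty)^2$, and its limit points
solve the exact system for $\lambda_\infty$. If $\lambda_\infty=0$, then $X_i\to0$, and hence $X_i\sim\lambda\sim X$.
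If $\lambda_\infty=\infty$, then $\max(X_1,X_2)\to\infty$ and $X_1/(1+X_1)^2\sim X_2/(1+X_2)^2$. Along a
subsequence, either both $X_i$ tend to $\infty$, and then $X_i\sim\lambda^{1/3}\sim X$; or $X_i\to0$ for one index,
and then $X_j\sim\lambda\sim Y$ and $X_i\sim1/Y$.
\end{proof}
\begin{nota}
The reflection about the midpoint of the initial positions exchanges $Q_1$ and $Q_2$. Therefore, in case (ii),
one solution is symmetric, while the other two are asymmetric and mirror images of each other, although the
data are symmetric. The exact number of solutions for data outside the ranges of
Theorems \ref{3.teorthree} and \ref{4.teor} is not determined by our arguments.
\end{nota}

\end{document}
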